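\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{ttheorem}{Theorem}
\newtheorem{example}[ttheorem]{Example}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\K}{\mathbb K}
\newcommand{\lzn}{\ell_2^n}
\newcommand{\len}{\ell_1^n}
\newcommand{\lin}{\ell_\infty^n}
\newcommand{\cf}{c_\Phi}
\newcommand{\tf}{t_\Phi}
\newcommand{\thf}{\hat t_\Phi}
\newcommand{\pif}{\pi_\Phi}
\newcommand{\vf}{\nu_\Phi}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\it Proof:} }
\newcommand{\qed}{\hfill$\Box$\bigskip}

\begin{document}

\title{Sharp comparison theorems for type and cotype\\
with respect to orthonormal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

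\begin{abstract}
Let $\cf(T)$ be the cotype constant of an operator $T$ with respect to an
orthonormal system $\Phi$, and let $c_2^n(T)$ be its gaussian cotype 2
constant computed with $n$ vectors. We prove that
\[ \cf(T)\ \ge\ \max\Big\{\frac{\delta}{c},\ \delta-\eps_n\Big\}\ c_2^n(T),
   \qquad\mbox{where}\quad \delta=\frac{\cf(\lin)}{c_2^n(\lin)} . \]
The constant $c$ and the null sequence $(\eps_n)$ are universal. No factor
larger than $\delta$ is possible, for any system. The same holds for type,
with $\len$ as the test space. Geiss and Junge had obtained the factor
$\delta^3/c$ for systems of length $n$. In their estimates for the ideal norms
$\pif$ and $\vf$ we replace the exponent 3 by the optimal exponents 2 and 1.
For infinite systems we find the exact constant in the comparison with cotype
2, show that a failure of this comparison already occurs for a Banach space,
and prove that either $\ell_1$ has $\Phi$-type or the $\Phi$-type constant of
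every operator equals its type 2 constant.
\end{abstract}

\section*{Introduction and notation}

Type 2 and cotype 2 compare gaussian sums in a Banach space with sums of
disjointly supported functions. Geiss and Junge \cite{GJ} replaced the
disjoint functions by an arbitrary orthonormal system, and bounded the
resulting loss in terms of the spaces $\lin$ and $\len$. We show that no
operator suffers an essentially larger loss than these two spaces. The method
is to average over signs and permutations, which turns the problem into one
about order statistics of dependent gaussian variables.
\bigskip

The scalar field $\K$ is real or complex. We write $|a|_r$ for the norm of
$\ell_r^n$ and $\iota_{r,s}^n:\ell_r^n\to\ell_s^n$ for the formal identity.
The symbol $\|\cdot\|_2$ is reserved for scalar and vector valued $L_2$-norms,
and $B_X$ is the closed unit ball of $X$. The $g_k$ are independent standard
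$\K$-valued gaussian variables, $g=(g_1,\dots,g_n)$, and
\[ \kappa:=\E|g_1|\ge\sqrt{2/\pi},\qquad
   \gamma_n:=\big\|\max_{j\le n}|g_j|\big\|_2 . \]
The letters $c,c_1,\dots$ denote positive absolute constants, and $c$ may
change from line to line. By $o(1)$ we mean a null sequence which depends only
on $n$ and $\K$.

Let $\Phi=(\phi_k)$ be a nonempty finite or countable orthonormal system in
$L_2=L_2(\Omega,p)$, with $p$ $\sigma$-finite. Let $H$ be its closed span and
$P$ the orthogonal projection onto $H$. Put
$Gf:=\sum_k(f,\phi_k)g_k$, so that $\|Gf\|_2=\|Pf\|_2$. The map $G$ acts on
$L_2\otimes X$ through the first factor. For a bounded operator $T:X\to Y$ the
constants of $\Phi$-cotype, $\Phi$-type and modified $\Phi$-type are the least
numbers in $[0,\infty]$ with
\begin{align*}
 \|Tf\|_2&\le \cf(T)\,\|Gf\|_2 && (f\in H\otimes X),\\
 \|TGf\|_2&\le \tf(T)\,\|f\|_2 && (f\in H\otimes X),\\
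 \|TGf\|_2&\le \thf(T)\,\|f\|_2 && (f\in L_2\otimes X).
\end{align*}
By density these are the constants of \cite{GJ}. The least constants in
\[ \Big(\sum_1^n\|Tx_i\|^2\Big)^{1/2}\le c_2^n(T)\Big\|\sum_1^n g_ix_i\Big\|_2,
   \qquad
   \Big\|\sum_1^n g_iTx_i\Big\|_2\le t_2^n(T)\Big(\sum_1^n\|x_i\|^2\Big)^{1/2}
\]
increase with $n$ to $c_2(T)$ and $t_2(T)$. A space stands for its identity
operator. One always has $\cf\le c_2$ and $\tf\le t_2$, see
\cite[Theorem 1]{GJ}.

For a system of length $n$ and $w:\lzn\to X$ put
$\Phi(w):=\|\sum\phi_kwe_k\|_2$, $\ell(w):=\|\sum g_kwe_k\|_2$ and
\[ \pif(w):=\sup_{\|A\|\le1}\Phi(wA),\qquad
   \pi_2^n(w):=\sup_{\|A\|\le1}\Big(\sum_1^n\|wAe_i\|^2\Big)^{1/2}, \]
\[ \vf(w):=\inf\Big\{\sum_j\Phi(w_j)\|A_j\|\ :\ w=\sum_jw_jA_j\Big\} . \]
Here $A$ and $A_j$ act on $\lzn$ and the sums are finite. The 2-summing norm
satisfies $\pi_2^n(w)\le\pi_2(w)\le\sqrt2\,\pi_2^n(w)$ by \cite{TOM}.
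\bigskip

The result to be improved is the following one.

\begin{ttheorem}[Geiss and Junge {\cite[Theorem 4]{GJ}}]\label{old}
Let $\Phi$ have length $n$, let $T:X\to Y$ and $w:\lzn\to X$.
\begin{enumerate}
\item[(1)] If $\cf(\lin)\ge\delta\sqrt{n/\log(n+1)}$ or
 $\thf(\len)\ge\delta\sqrt n$, then
 \[ \delta^3\pi_2(w)\le c\,\pif(w),\qquad \delta^3c_2^n(T)\le c\,\cf(T),
    \qquad \delta^3t_2^n(T)\le c\,\thf(T). \]
\item[(2)] If $\tf(\len)\ge\delta\sqrt n$, then
 $\delta^3\vf(w)\le c\,\pi_2(w^*)$ and $\delta^3t_2^n(T)\le c\,\tf(T)$.
\end{enumerate}
\end{ttheorem}

They deduced that for an infinite system $\cf$ and $c_2$ are equivalent on all
operators if and only if $\cf(\lin)$ is of order $\sqrt{n/\log(n+1)}$. In the
same way $\tf$ and $t_2$ are equivalent if and only if $\tf(\len)$ is of order
$\sqrt n$ \cite[Theorems 2.5, 2.6]{GJ}. The general theory of such ideal norms
is developed in \cite{PW}, and Hinrichs \cite{HIN} related the maximal growth
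of $c_2^n(T)$ to copies of $\lin$. We know of no later improvement of Theorem
\ref{old}. It raises two questions.
\begin{enumerate}
\item[(Q1)] What is the true dependence on $\delta$ in each of these
 inequalities?
\item[(Q2)] What are the best constants for infinite systems, and do the
 characterizations remain valid if only Banach spaces are admitted in place of
 operators?
\end{enumerate}
The answers involve the numbers
\[ M_n:=\sup\Big\{\big\|\max_{j\le n}|h_j|\big\|_2\ :\ h_1,\dots,h_n\in B_H\Big\},
   \qquad \eta(\Phi):=\lim_n\frac{M_n}{\sqrt n}=\inf_n\frac{M_n}{\sqrt n} . \]
The first one underlies condition $(G_n')$ of \cite{GJ}. We have
$1\le M_n\le\sqrt n$, and the limit exists and equals the infimum because
$M_n^2$ is subadditive. A simple model shows what to expect.

\begin{example}\label{model}
Let $0\le\theta<1$ and let $\phi_k=\theta e_k\oplus\sqrt{1-\theta^2}\,g_k$ on
the disjoint union of $\mathbb N$ and a probability space. Then
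$\eta(\Phi)=\theta$ and $\cf(T)\ge\theta c_2(T)$, while every operator has
$\Phi$-type.
\end{example}

\pf The last two claims follow from
\[ \Big\|\sum\phi_kx_k\Big\|_2^2
   =\theta^2\sum\|x_k\|^2+(1-\theta^2)\Big\|\sum g_kx_k\Big\|_2^2 . \]
The first follows from $\theta^2n\le M_n^2\le\theta^2n+2\log(en)$, see (F1) in
section \ref{abs}. \qed

Our main theorem says that the linear behaviour of this model is the general
rule. The length of $\Phi$ need not be related to $n$. For comparison with
Theorem \ref{old} note that $c_2^n(\lin)=\sqrt n/\gamma_n$ is of order
$\sqrt{n/\log(n+1)}$ and that $\kappa\sqrt n\le t_2^n(\len)\le\sqrt n$.

\begin{ttheorem}\label{main}
There are $c>0$ and a null sequence $(\eps_n)$ such that the following holds
for all orthonormal systems $\Phi$, all $n$ and all operators $T$.
\begin{enumerate}
\item[(1)] If $\delta=\cf(\lin)/c_2^n(\lin)$, then
 \[ \cf(T)\ \ge\ \max\{\delta/c,\ \delta-\eps_n\}\ c_2^n(T). \]
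\item[(2)] If $\tau\in\{\tf,\thf\}$ and $\delta=\tau(\len)/t_2^n(\len)$, then
 \[ \tau(T)\ \ge\ \max\{\kappa\delta,\ \delta-\eps_n\}\ t_2^n(T). \]
\end{enumerate}
\end{ttheorem}

The identity of the test space rules out any factor larger than $\delta$. So
the order is optimal for each individual system and in the whole range of
$\delta$. For fixed $\delta$ the constant is asymptotically optimal as well.
We do not know whether one can take $\eps_n=0$.

The two ideal norms behave differently from each other.

\begin{ttheorem}\label{ideal}
Let $\Phi$ have length $n$ and let $w:\lzn\to X$.
\begin{enumerate}
\item[(1)] If $\cf(\lin)\ge\delta\sqrt{n/\log(n+1)}$ or
 $\thf(\len)\ge\delta\sqrt n$, then
 \[ \max\Big\{\delta^2,\sqrt{\tfrac{\log(n+1)}{n}}\Big\}\ \pi_2(w)
    \ \le\ c\,\pif(w). \]
\item[(2)] If $\tf(\len)\ge\delta\sqrt n$, then
 $\delta\,\vf(w)\le12\,\pi_2(w^*)$.
\item[(3)] Both estimates are optimal up to absolute constants. For all $n$
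 and $0<\delta\le1/2$ there is a system satisfying both hypotheses of (1) for
 which the inequality in (1) can be reversed, with another constant, at
 $w=\iota_{2,\infty}^n$. Every system with $\tf(\len)=\delta\sqrt n$ satisfies
 $\delta\,\vf(w)\ge\kappa\,\pi_2(w^*)$ at $w=\iota_{2,1}^n$.
\end{enumerate}
\end{ttheorem}

The two mixed implications of Theorem \ref{old}(1), between cotype and
modified type, are sharpened in Corollary \ref{mixed}. Question (Q2) is
answered by the single number $\eta(\Phi)$.

\begin{ttheorem}\label{infinite}
Let $\Phi$ be an orthonormal system and $\eta=\eta(\Phi)$.
\begin{enumerate}
\item[(1)] All operators satisfy $\eta\,c_2(T)\le\cf(T)$ and
 $\eta\,t_2(T)\le\thf(T)$, where $0\cdot\infty=0$. In neither inequality can
 $\eta$ be increased. Moreover $\eta=\lim_n\cf(\lin)/c_2^n(\lin)$.
\item[(2)] If $\eta=0$, then some Banach space has $\Phi$-cotype but not
 cotype 2, and some Banach space has modified $\Phi$-type but not type 2.
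\item[(3)] If $\eta=1$, then $\tf(T)=t_2(T)$ for all operators. If $\eta<1$,
 then $\ell_1$ has $\Phi$-type.
\end{enumerate}
\end{ttheorem}

In particular, the growth condition of \cite[Theorem 2.6]{GJ} can be weakened
to $\sup_n\tf(\len)=\infty$, and the equivalence of norms obtained there is an
equality.

Section \ref{abs} contains the probabilistic part, in which no orthonormal
system occurs. Averaging over signs and permutations is a classical device,
see for instance \cite{KS}. Lemma \ref{upper}(2) is a variant of a principle
of Gordon, Litvak, Sch\"utt and Werner \cite{GLSW}, that independent variables
maximize expected Orlicz norms up to a constant. Section \ref{ons} proves all
the comparison inequalities and Theorem \ref{infinite}. The alternative in
Theorem \ref{infinite}(3) reflects the dichotomy of Kadec and Pe\l czy\'nski
\cite{KP}. Lemma \ref{disjoint} is a quantitative form of that dichotomy,
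obtained by a random selection of the kind familiar from the local theory of
$L_p$ \cite{JS}. Section \ref{few} constructs the examples for Theorem
\ref{ideal}(3).

\section{Symmetric norms and gaussian vectors}\label{abs}

A gaussian vector is a random vector $\xi\in\K^n$ distributed as $Ag$ for some
matrix $A$ over $\K$. Examples are the vectors $Gf=(Gf_j)_1^n$ with
$f_j\in L_2$. Since $\|\sum a_j\xi_j\|_2=|A^ta|_2$, duality gives
\begin{equation}\label{dual}
 \|A:\lzn\to\ell_r^n\|=\sup\Big\{\Big\|\sum a_j\xi_j\Big\|_2\ :\
 |a|_{r'}\le1\Big\}.
\end{equation}
We use three standard facts, see \cite{BLM,LT}. Let $\beta=2$ in the real case
and $\beta=1$ in the complex case.
\begin{enumerate}
\item[(F1)] Both $\E|g|_\infty$ and $\gamma_n$ are asymptotic to
 $\sqrt{\beta\log n}$. If $\xi$ is a gaussian vector with $\|\xi_j\|_2\le1$
 for all $j$, then $\E|\xi|_\infty^2\le\beta\log(en)$. The latter follows from
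 $\PP(|\xi|_\infty^2>s)\le ne^{-s/\beta}$.
\item[(F2)] If $F:\lzn\to\mathbb R$ is $L$-Lipschitz, then
 ${\rm Var}\,F(g)\le L^2$ and $\E|F(g)-\E F(g)|^4\le cL^4$.
\item[(F3)] (Sudakov) If a gaussian vector $\xi$ has $m$ coordinates with
 mutual $L_2$-distances at least $\rho$, then
 $\rho\sqrt{\log m}\le c\,\E|\xi|_\infty$.
\end{enumerate}

Let $a^*$ be the non-increasing rearrangement of $(|a_j|)_1^n$ and put
$S_k(a):=a_1^*+\dots+a_k^*$. A seminorm $N$ on $\K^n$ is symmetric if
$N(a)=N(a^*)$. By Ky Fan's dominance principle \cite[Chapter IV]{BHA}, such a
seminorm satisfies $N(a)\le N(b)$ whenever $S_k(a)\le S_k(b)$ for all $k$. In
particular,
\begin{equation}\label{sym}
 N(e_1)|a|_\infty\le N(a)\le N(e_1)|a|_1\qquad\mbox{and}\qquad
 N(a)\ge\frac{|a|_1}{n}\,N(1,\dots,1).
\end{equation}

Let $\sigma$ be a uniform random permutation of $\{1,\dots,n\}$ and let
$\zeta_1,\dots,\zeta_n$ be uniform on $\{z\in\K:|z|=1\}$, all independent. For
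$x=(x_i)_1^n\in X^n$ define
\[ N_x(a):=\Big(\E\Big\|\sum_1^n\zeta_ia_{\sigma(i)}x_i\Big\|^2\Big)^{1/2},
   \qquad r(x):=\Big(\frac1n\sum_1^n\|x_i\|^2\Big)^{1/2}. \]

\begin{lemma}\label{aver}
$N_x$ is a symmetric seminorm with $N_x(e_1)=r(x)$ and
$\|N_x(g)\|_2=\|\sum g_ix_i\|_2$.
\end{lemma}

\pf Symmetry follows from the invariance of the law of $(\zeta,\sigma)$. We
have $N_x(e_1)^2=\E\|x_{\sigma^{-1}(1)}\|^2=r(x)^2$. For fixed $\zeta$ and
$\sigma$ the vector $(\zeta_ig_{\sigma(i)})$ has the law of $g$. \qed

Together with (\ref{sym}) this gives
\begin{equation}\label{triv}
 \gamma_n\,r(x)\ \le\ \Big\|\sum_1^n g_ix_i\Big\|_2\ \le\ n\,r(x).
\end{equation}
Testing on the unit vectors we recover $c_2^n(\lin)=\sqrt n/\gamma_n$ and
$\kappa\sqrt n\le t_2^n(\len)\le\sqrt n$.

All symmetric seminorms can be controlled by a single one. Put
\[ m_k:=\E S_k(g)\qquad\mbox{and}\qquad [a]:=\max_{k\le n}\frac{S_k(a)}{m_k}. \]
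Taking the largest coordinate from each of $k$ disjoint blocks we obtain
\begin{equation}\label{mk}
 m_k\ \ge\ k\,\E\max_{j\le n/k}|g_j|\ \ge\ \frac kc\sqrt{\log(en/k)} .
\end{equation}

\begin{lemma}\label{kyfan}
Every symmetric seminorm satisfies $N(a)\le[a]\,\|N(g)\|_2$.
\end{lemma}

\pf The vector $z=\E g^*$ has $S_k(z)=m_k$. Hence $N(a)\le[a]N(z)$ by
dominance, and $N(z)\le\E N(g)$ by convexity. \qed

The next lemma supplies everything needed for cotype.

\begin{lemma}\label{upper}
\begin{enumerate}
\item[(1)] If $a\in\K^n$ has at most $\sqrt n$ nonzero coordinates, then
 $[a]\le c|a|_\infty/\gamma_n$.
\item[(2)] If $\xi$ is a gaussian vector with $\|\xi_j\|_2\le1$ for all $j$,
 then $\|[\xi]\|_2\le c$.
\item[(3)] If in addition $\|\sum a_j\xi_j\|_2\le B|a|_2$ for all $a$, then
 \[ \|[\xi]\|_2\ \le\ 1+o(1)+\frac{cB}{\sqrt{\log(n+1)}} . \]
\end{enumerate}
\end{lemma}

\pf (1) For $l=\min\{k,\lfloor\sqrt n\rfloor\}$ we have
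$S_k(a)\le l|a|_\infty$, and $m_k\ge m_l\ge l\gamma_n/c$ by (\ref{mk}).

(2) Let $W=\frac1n\sum_j\exp(|\xi_j|^2/4)$. Then $W\ge1$ and $\E W\le\sqrt2$.
Jensen's inequality, applied to the $k$ largest coordinates, gives
$\exp(S_k(\xi)^2/4k^2)\le nW/k$. Therefore
\[ S_k(\xi)^2\ \le\ 4k^2\big(\log(n/k)+\log W\big)\ \le\ 4Wk^2\log(en/k), \]
and $[\xi]^2\le cW$ by (\ref{mk}).

(3) By (2) we may assume that $n$ is large. The norm $S_k$ is
$\sqrt k$-Lipschitz on $\lzn$. So (\ref{dual}), (F2) and (\ref{mk}) yield
\[ \E\max_k\Big|\frac{S_k(\xi)-\E S_k(\xi)}{m_k}\Big|^4
   \le cB^4\sum_{k=1}^n\frac1{k^2\log^2(en/k)}
   \le\frac{cB^4}{\log^2(n+1)} , \]
where the sum is split at $k=\sqrt n$. It remains to prove that
$\E S_k(\xi)\le(1+o(1))m_k$ uniformly in $k$.

For $k\le\log n$ we use $S_k(\xi)\le k|\xi|_\infty$, (\ref{mk}) and (F1) to
get
\[ \frac{\E S_k(\xi)}{m_k}\le
   \frac{\sqrt{\beta\log(en)}}{\E\max_{j\le n/\log n}|g_j|}=1+o(1). \]
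For $k>\log n$ choose $t\ge0$ with $\PP(|g_1|>t)=k/n$, and let $\mu$ be the
mean of $|g_1|$ conditioned on $|g_1|>t$. From
$S_k(\xi)\le kt+\sum_j(|\xi_j|-t)_+$ we obtain
\[ \E S_k(\xi)\ \le\ kt+n\,\E(|g_1|-t)_+\ =\ k\mu . \]
The cardinality $Z$ of $J=\{j:|g_j|>t\}$ has mean $k$ and variance at most
$k$. Given $J$, each $|g_j|$ with $j\in J$ has mean $\mu$. Summing over the
first $\min\{Z,k\}$ indices of $J$ we find
\[ m_k\ \ge\ \mu\,\E\min\{Z,k\}\ =\ \mu\Big(k-\frac12\E|Z-k|\Big)
   \ \ge\ k\mu\Big(1-\frac1{2\sqrt k}\Big). \]
Since $k>\log n$, this completes the proof. \qed

For type we need that the rearrangement of a weakly correlated gaussian vector
depends essentially only on the variances.

\begin{lemma}\label{rearr}
Let $R\ge1$. Let $\xi,\xi'$ be gaussian vectors on the same probability space
with $\|\xi_j\|_2=\|\xi_j'\|_2\le R$ for all $j$. Assume that
$\|\sum a_j\xi_j\|_2$ and $\|\sum a_j\xi'_j\|_2$ are at most
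$\sqrt n\,|a|_\infty$ for all $a$. Then
\[ \E\,|\xi^*-(\xi')^*|_2^2\ \le\ 6R^{8/3}n^{8/9}. \]
\end{lemma}

\pf Put $u=n^{-1/6}$, $v=n^{1/6}$ and
\[ D(t):=\#\{j:|\xi_j|>t\},\qquad
   F(t):=\sum_j\min\{1,(|\xi_j|-t)_+/u\}. \]
Define $D'$ and $F'$ in the same way from $\xi'$. The vector
$y=\xi^*-(\xi')^*$ satisfies $|y|_1=\int_0^\infty|D-D'|\,dt$. Since
$D(t+u)\le F(t)\le D(t)$, we have
\[ \int_0^\infty(D-F)\,dt\le nu\qquad\mbox{and}\qquad
   \E\int_v^\infty F\,dt\le\sum_j\E(|\xi_j|-v)_+\le\frac{nR^2}{v} . \]
The same holds for $D'$ and $F'$. The variables $F(t)$ and $F'(t)$ have equal
means. They are $1/u$-Lipschitz functions of $\xi$ and $\xi'$ for the norm
$|\cdot|_1$, so by (\ref{dual}) and (F2) their variances are at most $n/u^2$.
Hence
\[ \E|y|_1\ \le\ 2nu+\frac{2v\sqrt n}{u}+\frac{2nR^2}{v}\ \le\ 6R^2n^{5/6}. \]
Also $\E|y|_4^4\le\E|\xi|_4^4+\E|\xi'|_4^4\le6R^4n$. Now apply H\"older's
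inequality in the form $\E|y|_2^2\le(\E|y|_1)^{2/3}(\E|y|_4^4)^{1/3}$. \qed

\section{Type and cotype of orthonormal systems}\label{ons}

We begin with two properties of $M_n$. Call $(f_j)_1^n\subset L_2$ a
{\it disjoint family} if the $f_j$ have disjoint supports and
$\|f_j\|_2\le1$.

\begin{lemma}\label{Mn}
For every disjoint family and all $h_1,\dots,h_n\in L_2$,
\begin{equation}\label{test}
 \big\|\max_j|h_j|\big\|_2^2\ \ge\ \sum_j|(h_j,f_j)|^2 .
\end{equation}
Moreover $M_n^2=\sup\sum_1^n\|Pf_j\|_2^2$, the supremum being taken over all
disjoint families.
\end{lemma}

\pf Inequality (\ref{test}) is the Cauchy--Schwarz inequality on each support.
Taking suprema over $h_j\in B_H$ gives $M_n^2\ge\sum\|Pf_j\|_2^2$. Conversely,
let $h_j\in B_H$. Partition $\Omega$ into sets $A_j$ on which
$|h_j|=\max_i|h_i|$. Let $f_j$ be the normalization of $h_j\chi_{A_j}$, or $0$
if this function vanishes. Then
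$\|Pf_j\|_2\ge|(f_j,h_j)|=\|h_j\chi_{A_j}\|_2$, and the squares of these
numbers add up to $\|\max|h_j|\|_2^2$. \qed

\begin{lemma}\label{KM}
For all $m,n\ge1$ the constant $K=\cf(\lin)$ satisfies
\[ \frac{M_n}{\sqrt{\beta\log(en)}}\ \le\ K\ \le\ \sqrt m+\frac{M_n}{\gamma_m}. \]
Consequently
\[ \Big|\frac{K}{c_2^n(\lin)}-\frac{M_n}{\sqrt n}\Big|\le o(1)
   \qquad\mbox{and}\qquad K\sqrt{\log(K+1)}\le cM_n . \]
\end{lemma}

\pf The lower estimate follows from (F1). For the upper one let $h_j\in H$
with $\|\max|Gh_j|\|_2\le1$, so that $h_j\in B_H$. Choose
$h_{j_1},h_{j_2},\dots$ for as long as possible, in such a way that $h_{j_i}$
has distance $\rho_i>1/\gamma_m$ from the span of its predecessors.

Suppose that $m$ steps can be made, and let $\rho=\min_{i\le m}\rho_i$. By
orthogonalization, $Gh_{j_i}$ is the sum of $\rho_ig_i'$ and a linear
combination of $g_1',\dots,g_{i-1}'$, where the $g_i'$ are independent standard
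gaussian variables. For $z\in\K$ we have
$\PP(|\rho_ig_i'+z|\le t)\le\PP(\rho|g_1|\le t)$, because the gaussian density
is radially decreasing. Successive conditioning gives
\[ \PP\big(\max_{i\le m}|Gh_{j_i}|\le t\big)\ \le\
   \PP\big(\rho\max_{i\le m}|g_i|\le t\big). \]
Thus $1\ge\rho\gamma_m$, a contradiction.

So there is an orthogonal projection $Q$ onto a subspace of $H$ of dimension
less than $m$ with $\|h_j-Qh_j\|_2\le1/\gamma_m$ for all $j$. If $(u_i)$ is an
orthonormal basis of this subspace, then $|Qh_j|^2\le\sum_i|u_i|^2$ pointwise.
Hence $\|\max|Qh_j|\|_2\le\sqrt m$, while
$\|\max|h_j-Qh_j|\|_2\le M_n/\gamma_m$. This proves the upper estimate.

For the first consequence take $m=\lceil n/\log^2(n+1)\rceil$, so that
$\gamma_m/\gamma_n\to1$ and $\gamma_n\sqrt{m/n}\to0$. For the second take
$m=\lceil M_n\rceil$, which gives $K\le cM_n/\sqrt{\log(M_n+1)}$. Finally
$K\le M_n$, since $h_j\in B_H$ above. \qed

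\begin{prop}\label{cotype}
Every operator $T:X\to Y$ satisfies
\[ \cf(\lin)\,c_2^n(T)\le c\,c_2^n(\lin)\,\cf(T)\qquad\mbox{and}\qquad
   \cf(T)\ge\Big(\frac{M_n}{\sqrt n}-o(1)\Big)c_2^n(T). \]
\end{prop}

\pf Assume $\cf(T)<\infty$. Let $h=(h_j)\in H^n$, $x\in X^n$ and
$Tx=(Tx_i)$. Apply the definition of $\cf(T)$ to
$\sum\zeta_ih_{\sigma(i)}x_i$, square, and average over $\zeta$ and $\sigma$.
With (\ref{sym}) and Lemmas \ref{aver} and \ref{kyfan} we get
\begin{align*}
 r(Tx)\,\big\|\,|h|_\infty\big\|_2\ \le\ \|N_{Tx}(h)\|_2
 &\le\ \cf(T)\,\|N_x(Gh)\|_2\\
 &\le\ \cf(T)\,\|[Gh]\|_2\,\Big\|\sum g_ix_i\Big\|_2 .
\end{align*}
Since $x$ is arbitrary,
\begin{equation}\label{key}
 c_2^n(T)\,\big\|\,|h|_\infty\big\|_2\ \le\ \sqrt n\ \cf(T)\,\|[Gh]\|_2
 \qquad\mbox{for all } h\in H^n .
\end{equation}

Now let $\|\,|Gh|_\infty\|_2\le1$ and $\rho=c_1/\gamma_n$. Take a maximal set
$J$ of indices for which the $h_j$, $j\in J$, have mutual distances at least
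$\rho$. If $c_1$ is large enough, then (F3) gives $\#J\le\sqrt n$. For each
$j$ pick $s(j)\in J$ with $\|h_j-h_{s(j)}\|_2\le\rho$. Put $h_j'=h_j$ for
$j\in J$, $h_j'=0$ otherwise, and $h_j''=h_j-h_{s(j)}$. Then
$|h|_\infty\le|h'|_\infty+|h''|_\infty$. Parts (1) and (2) of Lemma
\ref{upper} show that
\[ \|[Gh']\|_2\le c/\gamma_n\qquad\mbox{and}\qquad\|[Gh'']\|_2\le c\rho . \]
Applying (\ref{key}) to $h'$ and $h''$ we obtain
$c_2^n(T)\|\,|h|_\infty\|_2\le c\,(\sqrt n/\gamma_n)\,\cf(T)$. The supremum
over $h$ gives the first assertion.

For the second let $(f_j)$ be a disjoint family, $B=(\log(n+1))^{1/4}$ and
\[ h_j:=\frac{Pf_j}{\max\{\|Pf_j\|_2,\,1/B\}} . \]
Then $\|h_j\|_2\le1$ and $\|\sum a_jh_j\|_2\le B|a|_2$. So Lemma
\ref{upper}(3) gives $\|[Gh]\|_2\le1+o(1)$. On the other hand
$|(h_j,f_j)|\ge\|Pf_j\|_2-1/B$, and (\ref{test}) yields
\[ \big\|\,|h|_\infty\big\|_2\ \ge\
   \Big(\sum_j\|Pf_j\|_2^2\Big)^{1/2}-\frac{\sqrt n}{B} . \]
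Insert both estimates in (\ref{key}) and use Lemma \ref{Mn}. \qed

The two notions of type can be treated together. Let $(\tau,V)$ be either
$(\tf,H)$ or $(\thf,L_2)$, and put
\[ \Lambda_n(V):=\sup\Big\{\sum_1^n\|Pf_j\|_2\ :\ f_j\in V,\
   \Big\|\sum_1^n|f_j|\Big\|_2\le1\Big\}. \]

\begin{lemma}\label{Ln}
We have
$\kappa\Lambda_n(V)\le\tau(\len)\le\min\{\Lambda_n(V),\kappa\Lambda_n(V)+1\}$
and $\Lambda_n(H)\le\Lambda_n(L_2)=M_n$.
\end{lemma}

\pf Let $f\in V^n$ with $\|\,|f|_1\|_2\le1$. The variable $|Gf|_1$ has mean
$\kappa\sum\|Pf_j\|_2$ and $L_2$-norm at most $\sum\|Pf_j\|_2$. Since
$\|\sum a_jGf_j\|_2\le|a|_\infty$, its variance is at most 1 by (\ref{dual})
and (F2). This gives the first assertion. Next, $\sum\|Pf_j\|_2$ is the
supremum of $|\sum(f_j,h_j)|$ over $h_j\in B_H$. So $\Lambda_n(L_2)=M_n$ is
the duality between $L_2(\len)$ and $L_2(\lin)$. \qed

\begin{prop}\label{type}
Every operator $T:X\to Y$ satisfies
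\[ \tau(\len)\,t_2^n(T)\le\sqrt n\,\tau(T)\qquad\mbox{and}\qquad
   \tau(T)\ge\Big(\frac{\Lambda_n(V)}{\sqrt n}-5n^{-1/42}\Big)t_2^n(T). \]
\end{prop}

\pf Assume $\tau(T)<\infty$. Let $x\in X^n$, $f\in V^n$ and $N=N_{Tx}$. We
apply the definition of $\tau(T)$ to $\sum\zeta_if_{\sigma(i)}x_i$ and average
as before. By (\ref{sym}),
\begin{equation}\label{keyt}
 \|N(Gf)\|_2\ \le\ \tau(T)\,\|N_x(f)\|_2\ \le\
 \tau(T)\,r(x)\,\big\|\,|f|_1\big\|_2 .
\end{equation}
The left side is at least $\frac1nN(1,\dots,1)\|\,|Gf|_1\|_2$. Taking the
supremum over $f$ we obtain
\[ \tau(\len)\,\Big\|\sum\zeta_iTx_i\Big\|_2\ \le\
   \sqrt n\,\tau(T)\Big(\sum\|x_i\|^2\Big)^{1/2}. \]
Replace $x_i$ by $|g_i|x_i$, with $g$ independent of $\zeta$, then square and
integrate. Since $(\zeta_i|g_i|)$ has the law of $g$, the first assertion
follows.

For the second let $t=t_2^n(T)$ and $r(x)=1$. Jensen's inequality for the
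variables $|g_i|$ gives
\begin{equation}\label{lip}
 \kappa N(a)\le\Big(\E\Big\|\sum g_ia_{\sigma(i)}Tx_i\Big\|^2\Big)^{1/2}
 \le t\Big(\E\sum|a_{\sigma(i)}|^2\|x_i\|^2\Big)^{1/2}=t\,|a|_2 .
\end{equation}
Take $f\in V^n$ with $\|\,|f|_1\|_2\le\sqrt n$, and put
$\lambda=\frac1n\sum\|Pf_j\|_2$ and $R=n^{1/42}$. Note that
$\sum\|Pf_j\|_2^2\le n$. Replace by $0$ each $f_j$ with $\|Pf_j\|_2>R$. After
this the numbers $s_j=\|Pf_j\|_2$ satisfy $\frac1n\sum s_j\ge\lambda-1/R$, and
Lemma \ref{rearr} applies to $\xi=Gf$ and $\xi'=(s_jg_j)$.

The map $a\mapsto\|N((a_jg_j))\|_2$ is a symmetric seminorm. So (\ref{sym}),
(\ref{keyt}), (\ref{lip}) and Lemma \ref{rearr} give
\begin{align*}
 (\lambda-1/R)\,\|N(g)\|_2\ \le\ \|N(\xi')\|_2
 &\le\ \|N(\xi)\|_2+\|N((\xi')^*-\xi^*)\|_2\\
 &\le\ \sqrt n\,\tau(T)+\frac{\sqrt6}{\kappa}\,R^{4/3}n^{4/9}\,t .
\end{align*}
The supremum of $\|N(g)\|_2$ over $r(x)=1$ is $t\sqrt n$, and the supremum of
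$\lambda$ is $\Lambda_n(V)/\sqrt n$. It remains to note that
$R^{4/3}n^{-1/18}=n^{-1/42}$ and $1+\sqrt6/\kappa\le5$. \qed

\noindent{\bf Proof of Theorem \ref{main}:}
In (1) the factor $\delta/c$ is the first assertion of Proposition
\ref{cotype}. The factor $\delta-\eps_n$ follows from its second assertion and
Lemma \ref{KM}. In (2) we have
$\kappa\delta\sqrt n\le\tau(\len)\le\kappa\Lambda_n(V)+1$ by Lemma \ref{Ln},
so both factors follow from Proposition \ref{type}. \qed

\begin{cor}\label{mixed}
Let $K=\cf(\lin)$. Every operator $T$ satisfies
\[ \frac{\thf(\len)}{\sqrt n}\,c_2^n(T)\le c\,\cf(T)\qquad\mbox{and}\qquad
   K\sqrt{\frac{\log(K+1)}{n}}\ t_2^n(T)\le c\,\thf(T). \]
\end{cor}

\pf Lemmas \ref{KM} and \ref{Ln} give $\thf(\len)\le M_n\le c\gamma_nK$ and
$K\sqrt{\log(K+1)}\le c\,\thf(\len)$. Now use Propositions \ref{cotype} and
\ref{type}. \qed

If $K\ge\delta\sqrt{n/\log(n+1)}$, the factor in the second inequality is at
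least $\delta/c$ for $\delta\ge n^{-1/4}$. Since $K\ge1$, it is always at
least $\delta^2/c$. Its dependence on $K$ is optimal: the unit vector basis of
$\ell_2^k$, $k\le n$, has $K\ge\sqrt k/\gamma_k$ and
$\thf(\len)\le M_n\le\sqrt k$.
\bigskip

For $\vf$ and for infinite systems we extract almost disjoint functions from
$H$.

\begin{lemma}\label{disjoint}
If $\tf(\ell_1)>\lambda>0$, then for every $k$ there are
$u_1,\dots,u_k\in H$ of norm one with
\[ \sum_{j\ne i}\int|u_iu_j|\,dp\ \le\ \frac{4k}{\lambda^2}
   \qquad\mbox{for } i=1,\dots,k. \]
\end{lemma}

\pf There is a finite sum $f=\sum a_lh_le_l\in H\otimes\ell_1$ with
$\|Gf\|_2>\lambda\|f\|_2$. We normalize it so that $\|h_l\|_2=1$, $a_l\ge0$
and $\sum a_l=1$. Then $\|Gf\|_2\le1$, and hence
$\|\sum a_l|h_l|\|_2<1/\lambda$. Draw $u_1,\dots,u_{2k}$ independently, each
equal to $h_l$ with probability $a_l$. For $i\ne j$,
\[ \E\int|u_iu_j|\,dp=\Big\|\sum a_l|h_l|\Big\|_2^2<\lambda^{-2}. \]
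So for some outcome the $2k$ sums $\sum_{j\ne i}\int|u_iu_j|\,dp$ have average
at most $2k/\lambda^2$. At least $k$ of them are at most $4k/\lambda^2$, and
we keep $k$ such indices. \qed

\noindent{\bf Proof of Theorem \ref{ideal}(1) and (2):}
(1) We first show that
\begin{equation}\label{square}
 \pif(w)\ \ge\ \frac{M_n^2}{n}\,\pi_2^n(w).
\end{equation}
Let $(f_j)$ be a disjoint family and $h_j=Pf_j$, so that
$\|\sum a_jh_j\|_2\le|a|_2$. Let $x_i=wAe_i$ with $\|A\|\le1$. For fixed
$\zeta$ and $\sigma$ the matrix $C$ with entries
$C_{ik}=\zeta_i(h_{\sigma(i)},\phi_k)$ is a contraction, and
$\|\sum\zeta_ih_{\sigma(i)}x_i\|_2=\Phi(wAC)\le\pif(w)$. Averaging and using
(\ref{sym}) and (\ref{test}) we find
\[ \pif(w)\ \ge\ r(x)\,\big\|\,|h|_\infty\big\|_2
   \ \ge\ r(x)\Big(\sum\|Pf_j\|_2^4\Big)^{1/2}
   \ \ge\ \frac{r(x)}{\sqrt n}\sum\|Pf_j\|_2^2 . \]
The suprema over $A$ and $(f_j)$ give (\ref{square}).

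Next, $\pif(w)\ge\ell(w)$ by \cite[Remark 3.10]{GJ}, and $\ell(w)\ge\ell(wA)$
for contractions $A$. So (\ref{triv}) yields
$\pif(w)\ge(\gamma_n/\sqrt n)\,\pi_2^n(w)$. This accounts for the second term
of the maximum, and also for the first if $\delta<n^{-1/4}$.

Let $\delta\ge n^{-1/4}$. Under the hypothesis on $\thf$, Lemma \ref{Ln} gives
$M_n\ge\delta\sqrt n$. Under the hypothesis on $K=\cf(\lin)$ we have
$\log(K+1)\ge\log(n+1)/c$, and Lemma \ref{KM} gives $M_n\ge\delta\sqrt n/c$.
In both cases we conclude by (\ref{square}) and $\pi_2\le\sqrt2\,\pi_2^n$.

(2) Here $\delta\le1$ by Lemma \ref{Ln}. Put
$k=\max\{1,\lfloor\delta^2n/9\rfloor\}$ and $\lambda^2=8\delta^2n/9$. Lemma
\ref{disjoint} gives unit vectors $u_1,\dots,u_k\in H$ with
$\sum_{j\ne i}\int|u_iu_j|\,dp\le1/2$; for $k=1$ this sum is empty. Expanding
squares we get, for $x_i\in X$ and $a\in\K^k$,
\[ \Big\|\sum u_ix_i\Big\|_2^2\le\frac32\sum\|x_i\|^2\qquad\mbox{and}\qquad
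   \Big\|\sum a_iu_i\Big\|_2^2\ge\frac12|a|_2^2 . \]
Let $J\subset\{1,\dots,n\}$ have at most $k$ elements and let $Q_J$ be the
coordinate projection. Index $\#J$ of the $u_i$ by $J$, and put
$Ce_l=\sum_{i\in J}(u_i,\phi_l)e_i$. By the second estimate $Q_J=CC'$ for some
$C'$ with $\|C'\|\le\sqrt2$. By the first,
\[ \vf(wQ_J)\le\sqrt2\,\Phi(wC)=\sqrt2\,\Big\|\sum_{i\in J}u_iwe_i\Big\|_2
   \le\sqrt3\Big(\sum_{i\in J}\|we_i\|^2\Big)^{1/2}. \]
Split $\{1,\dots,n\}$ into $\lceil n/k\rceil\le19/\delta^2$ such sets. Then
\begin{equation}\label{nu}
 \vf(w)\le\frac8\delta\Big(\sum_1^n\|we_i\|^2\Big)^{1/2}
 \qquad\mbox{for all } w:\lzn\to X.
\end{equation}
Fix $w$. The Hahn--Banach theorem provides $v:\lzn\to X^*$ such that
$|\sum\langle w'e_i,ve_i\rangle|\le\vf(w')$ for all $w':\lzn\to X$, with
equality at $w'=w$. For a contraction $A$,
\[ \Big|\sum\langle w'e_i,vAe_i\rangle\Big|
   =\Big|\sum\langle w'A^te_i,ve_i\rangle\Big|\le\vf(w'A^t)\le\vf(w'). \]
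So (\ref{nu}) gives $\pi_2^n(v)\le8/\delta$. The trace inequality for
2-summing operators now yields
\[ \vf(w)=|{\rm tr}(w^*v)|\le\pi_2(w^*)\,\pi_2(v)
   \le\frac{8\sqrt2}{\delta}\,\pi_2(w^*), \]
and $8\sqrt2<12$. \qed

We turn to infinite systems. When $\eta(\Phi)=0$ we shall use $\ell_2$-sums of
spaces $\ell_q^n$ with $q$ tending to 2, a classical source of examples close
to Hilbert space. The parameters come from the following lemma.

\begin{lemma}\label{lq}
Let $\eta(\Phi)=0$ and $R\ge2$. There are $n$ and $2<q\le4$ with
$n^{1/2-1/q}=R$ such that
\[ \Big\|\Big(\sum_1^n|h_j|^q\Big)^{1/q}\Big\|_2\ \le\
   3\Big(\sum_1^n\|h_j\|_2^q\Big)^{1/q}
   \qquad\mbox{for all } h_1,\dots,h_n\in H. \]
\end{lemma}

\pf There is a function $b\ge0$ in $L_2$ with $\|(|h|-b)_+\|_2\le1/R$ for all
$h\in B_H$. Otherwise, starting from $b_0=0$, we could find $h_m\in B_H$ such
that $b_m=\max\{b_{m-1},|h_m|\}$ satisfies
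$\|b_m\|_2^2\ge\|b_{m-1}\|_2^2+R^{-2}$. This would give $\eta(\Phi)\ge1/R$.

Define $q$ by $n^{1/2-1/q}=R$, with $n$ so large that $2<q\le4$ and
$\|b\|_2^{1-2/q}\le2$. Let $a_j=\|h_j\|_2$ and assume $|a|_q=1$. We can write
$|h_j|=a_j(u_j+v_j)$ with $0\le u_j\le b$, $\|u_j\|_2\le1$ and
$\|v_j\|_2\le1/R$. Since $q\ge2$,
\[ \Big\|\Big(\sum|a_jv_j|^q\Big)^{1/q}\Big\|_2\ \le\ \frac{|a|_2}{R}\ \le\ 1. \]
The function $U=\sum a_j^qu_j^2$ has integral at most 1, and
$\sum(a_ju_j)^q\le b^{q-2}U$. By H\"older's inequality,
\[ \int\Big(\sum(a_ju_j)^q\Big)^{2/q}dp\ \le\
   \Big(\int b^2dp\Big)^{1-2/q}\Big(\int U\,dp\Big)^{2/q}\ \le\ 4 . \]
The triangle inequality finishes the proof. \qed

\noindent{\bf Proof of Theorem \ref{infinite}:}
(1) Let $n\to\infty$ in the second assertions of Propositions \ref{cotype} and
\ref{type}, using $\Lambda_n(L_2)=M_n$. This gives the two inequalities. The
limit formula is contained in Lemma \ref{KM}. It shows that $\eta$ is optimal
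for cotype, because $c_2\ge c_2^n$. For modified type, Lemma \ref{Ln} gives
$\thf(\len)/t_2(\len)\le(\kappa M_n+1)/(\kappa\sqrt n)$, which tends to
$\eta$.

(2) For $R=2,3,\dots$ let $X_R=\ell_q^n$ with $n$ and $q$ from Lemma \ref{lq}.
For $h\in H^n$ convexity gives $\kappa(\sum\|h_j\|_2^q)^{1/q}\le\E|Gh|_q$.
Hence $\cf(X_R)\le3/\kappa$. For $f\in L_2(\ell_{q'}^n)$, Minkowski's
inequality and a suitable $h\in H^n$ with $\sum\|h_j\|_2^q\le1$ give
\[ \big\|\,|Gf|_{q'}\big\|_2\le\Big(\sum\|Pf_j\|_2^{q'}\Big)^{1/q'}
   =\sum(f_j,h_j)\le3\,\big\|\,|f|_{q'}\big\|_2 . \]
Hence $\thf(X_R^*)\le3$. The unit vectors show that $c_2(X_R)\ge3^{-1/4}R$ and
$t_2(X_R^*)\ge\kappa R$. Bounds for $\cf$ and $\thf$ pass to $\ell_2$-sums by
adding squares. So $(\sum_RX_R)_{\ell_2}$ and its dual are the required
spaces.

(3) Let $\eta=1$, so that $M_n=\sqrt n$ for all $n$. Given $0<\eps<1$, Lemma
\ref{Mn} provides a disjoint family with $\sum\|Pf_j\|_2^2\ge n-\eps^2$. Then
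$\|Pf_j\|_2\ge1-\eps$ and $\|f_j-Pf_j\|_2\le\eps$. It follows that
$\|\sum|Pf_j|\|_2\le\sqrt n+n\eps$, and letting $\eps\to0$ we get
$\Lambda_n(H)\ge\sqrt n$. Proposition \ref{type} now gives $\tf(T)\ge t_2(T)$.
The reverse inequality holds for all systems.

Suppose that $\ell_1$ does not have $\Phi$-type. By Lemma \ref{disjoint} there
are, for each $n$, unit vectors $u_1,\dots,u_n\in H$ for which
$\sum_{i\ne j}\int|u_iu_j|\,dp$ is arbitrarily small. Pointwise we have
$\max_j|u_j|^2\ge\sum_j|u_j|^2-\sum_{i\ne j}|u_iu_j|$. Thus $M_n=\sqrt n$ for
all $n$, that is, $\eta=1$. \qed

\section{Random systems on discrete measure spaces}\label{few}

It remains to show that the square in (\ref{square}) is needed. The examples
come from random subspaces of $\ell_2^d$. We use the following estimates from
\cite[Theorem II.13]{DS}. Let $\Gamma$ be an $s\times k$ matrix with
independent real standard gaussian entries, and let $t>0$. Its largest
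singular value exceeds $\sqrt s+\sqrt k+t$ with probability at most
$e^{-t^2/2}$. If $k\le s$, its smallest singular value is less than
$\sqrt s-\sqrt k-t$ with probability at most $e^{-t^2/2}$.

\begin{lemma}\label{random}
For $1\le k\le d$ there is a $k$-dimensional subspace $E\subset\ell_2^d$ such
that for all $n$ and all $u_1,\dots,u_n\in B_E$,
\[ \sum_{i=1}^d\max_{j\le n}|u_j(i)|^2\ \le\
   c\Big(\frac kd\sum_{j=1}^n|u_j|_2^2+\log(en)\Big). \]
\end{lemma}

\pf Put $\omega(t)=t\log(e/t)$ and $\omega(0)=0$. We first find $E$ such that
\begin{equation}\label{spread}
 \sum_{i\in J}|u(i)|^2\ \le\
 c\Big(\frac kd+\omega\Big(\frac{\#J}{d}\Big)\Big)|u|_2^2
 \qquad(u\in E,\ J\subset\{1,\dots,d\}).
\end{equation}
This property passes to the complexification, so we work over the reals. If
$k>d/16$, any subspace will do. Otherwise $d\ge16$, and we take a gaussian
$d\times k$ matrix $\Gamma$. With probability at least $1-e^{-2}$ its smallest
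singular value is at least $\sqrt d/4$. There are at most $(ed/s)^s$ sets of
$s$ rows. Each of the corresponding submatrices has norm at most
\[ \sqrt s+\sqrt k+\sqrt{6s\log(ed/s)} \]
outside an event of probability at most $(ed/s)^{-3s}$. The total probability
of failure is at most $e^{-2}+\sum_{s\ge1}e^{-2s}<1$. The range of a matrix
with all these properties satisfies (\ref{spread}).

Now partition $\{1,\dots,d\}$ into sets $J_1,\dots,J_n$ such that the maximum
is attained by $u_j$ on $J_j$. Apply (\ref{spread}) to each pair $u_j,J_j$ and
sum. By concavity, $\sum_j\omega(\#J_j/d)\le n\,\omega(1/n)=\log(en)$. \qed

\begin{prop}\label{example}
For all $n$ and $0<\theta\le1$ there is an orthonormal system of length $n$
with
\[ M_n\ge\theta\sqrt n\qquad\mbox{and}\qquad
   \pif(\iota_{2,\infty}^n)\le c\big(\theta^2\sqrt n+\sqrt{\log(n+1)}\big). \]
\end{prop}

\pf Take $E$ from Lemma \ref{random} with $d=n$ and
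$k=\lceil\theta^2n\rceil$. Let $\Omega$ be the disjoint union of
$\{1,\dots,n\}$, with counting measure, and a probability space. Let
$\phi_1,\dots,\phi_k$ be an orthonormal basis of $E$ on the first part, and
let $\phi_l=g_l$, $k<l\le n$, on the second. Lemma \ref{Mn}, applied to the
unit vectors of the first part, gives $M_n^2\ge\sum_j\|Pe_j\|_2^2=k$.

For a contraction $A=(A_{jl})$ put $u_j=\sum_{l\le k}A_{jl}\phi_l$ and
$v_j=\sum_{l>k}A_{jl}\phi_l$. These functions have norm at most 1, and
$\sum_j\|u_j\|_2^2=\sum_{l\le k}|Ae_l|_2^2\le k$. By Lemma \ref{random} and
(F1),
\[ \Phi(\iota_{2,\infty}^nA)^2
   =\big\|\max_j|u_j|\big\|_2^2+\big\|\max_j|v_j|\big\|_2^2
   \le c\Big(\frac{k^2}{n}+\log(en)\Big). \]
Since $k\le\theta^2n+1$, the assertion follows. \qed

\noindent{\bf Proof of Theorem \ref{ideal}(3):}
Apply Proposition \ref{example} with $\theta=2\delta$. As
$\beta\log(en)\le4\log(n+1)$ and $\kappa\ge1/2$, Lemmas \ref{KM} and \ref{Ln}
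show that both hypotheses of (1) hold. The reverse inequality follows from
$\pi_2(\iota_{2,\infty}^n)\ge\sqrt n$.

Now let $\tf(\len)=\delta\sqrt n$ and $w=\iota_{2,1}^n$. If $w=\sum w_jA_j$,
then
\[ \kappa n\ \le\ \ell(w)\ \le\ \sum\ell(w_j)\|A_j\|
   \ \le\ \delta\sqrt n\,\sum\Phi(w_j)\|A_j\| . \]
Hence $\delta\,\vf(w)\ge\kappa\sqrt n=\kappa\,\pi_2(w^*)$. \qed

\begin{rem}\rm
Two further statements of \cite{GJ} are affected.
\begin{enumerate}
\item[(1)] The conditions $(G_n')$ and $(G_n'')$ of \cite[Theorem 5]{GJ} say
 that $M_n\ge\delta'\sqrt n$ and $\pif(\iota_{2,\infty}^n)\ge\delta''\sqrt n$.
 By (\ref{square}) the first implies the second with $\delta''=(\delta')^2$ in
 place of $(\delta')^3/c$. By Proposition \ref{example} this exponent is
 optimal.
\item[(2)] According to \cite[Theorem 6(1)]{GJ}, every system of length $n$ in
 $\ell_2^d$ satisfies $c_2^n(T)\le12\sqrt{d/n}\;\cf(T)$. For
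 $n\le d\le n^{3/2}$ this has the correct order. Indeed, an orthonormal basis
 of the space in Lemma \ref{random}, with $k=n$, has $M_n\le cn/\sqrt d$.
 Lemma \ref{KM} with $m=\lceil n^{1/4}\rceil$ then gives
 $\cf(\lin)\le c\sqrt{n/d}\;c_2^n(\lin)$.
\end{enumerate}
\end{rem}

\begin{thebibliography}{GLSW}

\bibitem[B]{BHA} R. Bhatia, {\it Matrix Analysis}, Springer, 1997.

\bibitem[BLM]{BLM} S. Boucheron, G. Lugosi and P. Massart,
{\it Concentration Inequalities}, Oxford University Press, 2013.

\bibitem[DS]{DS} K. R. Davidson and S. J. Szarek, Local operator theory,
random matrices and Banach spaces, in {\it Handbook of the Geometry of Banach
Spaces I}, North-Holland, 2001, 317--366.

\bibitem[GJ]{GJ} S. Geiss and M. Junge, Type and cotype with respect to
arbitrary orthonormal systems, {\it J. Approx. Theory} 82 (1995), 399--433.
Statement numbers refer to arXiv:math/9401205.

\bibitem[GLSW]{GLSW} Y. Gordon, A. Litvak, C. Sch\"utt and E. Werner, Orlicz
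norms of sequences of random variables, {\it Ann. Probab.} 30 (2002),
1833--1853.

\bibitem[H]{HIN} A. Hinrichs, Operators of Rademacher and Gaussian subcotype,
{\it J. London Math. Soc.} 63 (2001), 453--468.

\bibitem[JS]{JS} W. B. Johnson and G. Schechtman, Finite dimensional subspaces
of $L_p$, in {\it Handbook of the Geometry of Banach Spaces I}, North-Holland,
2001, 837--870.

\bibitem[KP]{KP} M. I. Kadec and A. Pe\l czy\'nski, Bases, lacunary sequences
and complemented subspaces in the spaces $L_p$, {\it Studia Math.} 21 (1962),
161--176.

\bibitem[KS]{KS} S. Kwapie\'n and C. Sch\"utt, Some combinatorial and
probabilistic inequalities and their application to Banach space theory,
{\it Studia Math.} 82 (1985), 91--106.

\bibitem[LT]{LT} M. Ledoux and M. Talagrand, {\it Probability in Banach
Spaces}, Springer, 1991.

\bibitem[PW]{PW} A. Pietsch and J. Wenzel, {\it Orthonormal Systems and Banach
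Space Geometry}, Cambridge University Press, 1998.

\bibitem[T]{TOM} N. Tomczak-Jaegermann, Computing 2-summing norm with few
vectors, {\it Ark. Mat.} 17 (1979), 273--277.

\end{thebibliography}

\end{document}
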